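\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{DF}{Definition}[section]
\newtheorem{LM}[DF]{Lemma}
\newtheorem{PROP}[DF]{Proposition}
\newtheorem{THM}[DF]{Theorem}
\newtheorem{COR}[DF]{Corollary}
\newtheorem{PROB}[DF]{Problem}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{Q.E.D.}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\tr}{\operatorname{tr}}

\title[Integral Forms of Finite Quantum Groups]
{Integral Forms of Rieffel Type Deformations of Finite Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Rieffel type deformations of a finite group, and more
generally which of its Drinfeld twists, can be defined over a ring of algebraic
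integers, and which primes must be inverted otherwise. The answer is governed
by the normal subgroups of nilpotency class at most two. We obtain a finite
quantum group of order $p^9$ with no integral form, and show that no
non-trivial deformation of a finite simple group has one. Our criterion
answers three questions of Cuadra and Meir.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite quantum group with an abelian subgroup $T$, and let $S$ be
a skew-symmetric automorphism of $T$. Adapting Rieffel's quantization
\cite{Rf}, Wang \cite[Theorem 3.2]{W} gave $A$ a new product, depending on
$J=S\oplus(-S)$, and proved that the result $A_J$ is again a finite quantum
group. Over the complex numbers this theorem has since reached a definitive
form. The deformation is dual to a Drinfeld twist, the twists of finite groups
are classified \cite{Mo,EG}, and the construction extends to locally compact
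groups \cite{Ka} and to all unitary 2-cocycles on locally compact quantum
groups \cite{DC}. What remains is to find the rings over which the theorem
holds. The function algebra $C(G)$ of a finite group is defined over $\ZZ$, but
the deformed product has denominators. Cuadra and Meir \cite{CM1} discovered
that these cannot always be removed by a change of basis. The issue matters
because a form over a ring of algebraic integers can be reduced at every prime,
and its existence implies Kaplansky's sixth conjecture for the Hopf algebra in
question \cite{L1}.

In this paper we prove the sharp integral version of Wang's theorem for every
finite group $G$ and every twist $F$, whether or not $F$ comes from an abelian
subgroup. {\em The deformation of $C(G)$ by $F$ has a form over a ring of
algebraic integers if and only if $G$ has a normal subgroup $N$ of nilpotency
class at most two such that $F_{21}F^{-1}$ has image $1$ in
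$\CC[G/N]\otimes\CC[G/Z(N)]$.} Here $Z(N)$ is the center of $N$. For $C(G)_J$
the condition reads
$$2S^{-1}\big((T\cap N)^\perp\big)\subset Z(N).$$
When it fails, we determine exactly which primes have to be inverted. For a
general finite quantum group $A$ we obtain a necessary condition, which is also
sufficient under an additional hypothesis.

The closest earlier results concern twists from abelian subgroups.
Non-existence of integral forms was proved by character computations for
several families: certain solvable groups \cite{CM1}, particular twists of
alternating and symmetric groups \cite{CM3}, and all non-trivial such twists of
$PSL(2,q)$ and the Suzuki groups \cite{CCM} (see also \cite{CM4,Ma}). With the
classification of finite simple groups, Carnovale, Cuadra and Masut \cite{CCM}
deduced that each non-abelian simple group has {\em some} twist with no
integral form. We obtain this for {\em every} non-trivial twist, without the
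classification. In the other direction, Cuadra and Meir \cite{CM4} constructed
an integral form when a Lagrangian direct factor of $T$ lies in an abelian
normal subgroup of $G$. We will see that their condition is not necessary. We
also answer Questions 5.1, 5.3 and 5.4 of \cite{CM3}, all in the negative.

The paper is arranged as follows. In Sect.~2 we show that an integral form of
a deformation always leads to an integral form of the undeformed group algebra
that contains the twist. The main tool is the Frobenius functor of Etingof and
Ostrik \cite{EO}. In Sect.~3 we relate integral forms of group algebras to
normal subgroups of class two, using ideas of Larson \cite{L1,L2} and Fargues
\cite{Fa}. The main result, Theorem~\ref{main}, is proved in Sect.~4. Sect.~5
contains an example of order $p^9$, and Sect.~6 treats simple groups and groups
of Lie type.

\medskip\noindent
{\em Conventions on Terminology}: A finite quantum group is identified with its
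function algebra, and its order is the dimension of that algebra. Coproduct,
counit and antipode are written $\Phi,\epsilon,\kappa$, and
$\Phi(x)=x_{(1)}\otimes x_{(2)}$. For $n\geq1$, a semisimple complex Hopf
algebra is {\bf $n$-integral} if it is isomorphic to
$X\otimes_{O_L[1/n]}\CC$, where $O_L$ is the ring of integers of some number
field $L\subset\CC$ and $X$ is a finitely generated projective Hopf algebra
over $O_L[1/n]$. {\bf Integral} means $1$-integral. Since $L$ may be enlarged,
$n$-integrality passes to duals, Hopf subalgebras and quotients
(cf.\ \cite[Sect.~1]{CM1}).

\section{Deformation of Hopf orders via integral twists}

In this section and the next, $K$ is an algebraically closed field of
characteristic $0$ with a real valuation $v$, and $v(p)=1$ for a prime $p$. Its
valuation ring is $O$, with maximal ideal $\mm$ and residue field $k$. A bar
over an $O$-module or one of its elements denotes reduction modulo $\mm$. We
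need only two cases: $K=\overline\QQ$, and $K=K_p$, an algebraic closure of the
fraction field of the Witt vectors of $\overline{\mathbb F}_p$.

A {\bf Hopf order} in a finite dimensional Hopf $K$-algebra $B$ is the $O$-span
$X$ of a basis, such that all the Hopf operations restrict to $X$. The dual
lattice $X^*$ is a Hopf order in $B^*$. The intersection of $X$ with a Hopf
subalgebra and its image in a quotient are Hopf orders. Algebra homomorphisms
$B\to K$ take $X$ into $O$, and dually $X$ contains all group-like elements. We
will often use the {\em Frobenius property} \cite{Pa}: if $\Lambda$ and $\phi$
generate the $O$-modules of left integrals of $X$ and $X^*$, then
$\phi(\Lambda)$ is a unit and $\phi(xy)$ is a perfect pairing on $X$. In
particular $X^*\cong X$ as $X$-modules. An {\bf order of $G$} means a Hopf
order in the group algebra $KG$.

A {\bf twist} of $B$ is an invertible $F\in B\otimes B$ with
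$$(F\otimes1)(\Phi\otimes id)(F)=(1\otimes F)(id\otimes\Phi)(F),\qquad
(\epsilon\otimes id)F=(id\otimes\epsilon)F=1.$$
Let $B^F$ be $B$ with the coproduct $\Phi^F=F\Phi(\cdot)F^{-1}$. If $A=B^*$,
put $A_F=(B^F)^*$. For invertible $a$ with $\epsilon(a)=1$, the twist
$F^a=(a\otimes a)F\Phi(a)^{-1}$ is called {\bf equivalent} to $F$, and
conjugation by $a$ is an isomorphism $B^F\to B^{F^a}$. A twist is trivial if it
is equivalent to $1$. If $F^{\pm1}\in X\otimes X$, we call $F$ a {\bf twist of
$X$}. In that case $X$ is also a Hopf order in $B^F$.

Let $E(F)$ be the $B$-module algebra with underlying space $B^*$ and
\begin{equation}\label{EF}
(x\cdot f)(y)=f(yx),\qquad (fg)(y)=(f\otimes g)(F\Phi(y)).
\end{equation}
Two twists are equivalent precisely when these module algebras are isomorphic.
If $F$ is a twist of $X$, then $X^*$ is an $X$-stable subring of $E(F)$.

For $B=KG$, the Hopf algebra $B^F$ is triangular with $R$-matrix
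$$R_F=F_{21}F^{-1},\qquad\text{and}\qquad
R_{F^a}=(a\otimes a)R_F(a\otimes a)^{-1}.$$
We recall the classification due to Movshev and to Etingof and Gelaki.

\begin{PROP}[\cite{Mo,EG}]\label{mov}
Let $F$ be a twist of $KG$. Then $E(F)$ is semisimple, and $G$ permutes its
simple factors transitively. Let $M$ be the stabilizer of a factor $\End(W)$.
Then $M$ acts on $\End(W)$ by conjugation by operators $u_m$ $(m\in M)$ that
form a basis of $\End(W)$. Moreover $F$ is equivalent to a twist $F'$ of $KM$
whose $KM$-module algebra is $\End(W)$, and the tensor
$R_{F'}\in KM\otimes KM$ has full rank $|M|$. Every such pair $(M,W)$ arises
from a twist.
\end{PROP}

We call $M$ the {\bf support} of $F$. It is defined up to conjugacy. If
$R_F=1$, then $M=1$ and $F$ is trivial. If $F\in KH\otimes KH$ for a subgroup
$H$, then $E(F)$ is induced from $H$, so the support can be computed in $H$.

The next lemma is a form of the normal basis theorem (cf.\ \cite{KC,DT}).

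\begin{LM}\label{nb}
Let $X$ be a Hopf order of rank $d$, and let $E$ be an $X$-module algebra that
is free of rank $d$ over $O$. Suppose that the operators
$f\mapsto e(x\cdot f)$, for $e\in E$ and $x\in X$, span $\End_O(E)$. Then $E$
is isomorphic to $X^*$ with the structure \eqref{EF}, for some twist $F$ of
$X$.
\end{LM}

\begin{proof}
Comparing ranks, we see that $E\#X\to\End_O(E)$ is bijective. As left
$X$-modules the two sides are $X^d$ and $E^d$. The Krull--Schmidt theorem gives
$\bar E\cong\bar X$, and Nakayama's lemma gives $E\cong X\cong X^*$. Rescale
this isomorphism so that $1$ goes to $\epsilon$. The transpose of the product
of $E$ is a map of right $X$-modules $X\to X\otimes X$, so it is
$y\mapsto F\Phi(y)$ for some $F\in X\otimes X$. The associative and unit laws
are the twist identities.

Apply $\operatorname{Hom}_E(-,E)$ to the bijection above. We find that
$f\otimes e\mapsto(x\mapsto(x\cdot f)e)$ is a bijection
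$E\otimes E\to\operatorname{Hom}_O(X,E)$. Its transpose is
$x\otimes y\mapsto F\Phi(y)(x\otimes1)$. Hence left multiplication by $F$ is
onto $X\otimes X$, and $F$ is invertible there.
\end{proof}

For the rest of this section, $K=K_p$, $F$ is a twist of $KG$, $R=R_F$ and
$d=|G|$.

\begin{LM}\label{double}
Every Hopf order $X_0$ in $B=(KG)^F$ is contained in a Hopf order $X$ with
$R\in X\otimes X$.
\end{LM}

\begin{proof}
The lattice $X_0^*\otimes X_0$ is a Hopf order in the Drinfeld double $D(B)$.
The map $f\otimes x\mapsto(f\otimes id)(R)\,x$ is a surjection of Hopf algebras
$D(B)\to B$ (see \cite{Ra}). Let $X$ be the image of $X_0^*\otimes X_0$. If
$(x_i)$ and $(f_i)$ are dual bases of $X_0$ and $X_0^*$, then
$R=\sum x_i\otimes(f_i\otimes id)(R)\in X\otimes X$.
\end{proof}

Fix such an $X$. Since $R^{-1}=R_{21}$, the $X$-modules form a symmetric
monoidal category. Thus $S_m$ acts on the $m$-th tensor power of the regular
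module $X$. Over $K$ this action is conjugate to the usual permutation action,
because twisting is an equivalence of symmetric categories. Let $\Sym^m$ denote
the coinvariants of $S_m$. Their formation commutes with change of base.

\begin{PROP}\label{tann}
The category $\mathcal C$ of finite dimensional $\bar X$-modules is equivalent,
as a symmetric tensor category, to the category of representations of a finite
group scheme $\Gamma$ over $k$.
\end{PROP}

\begin{proof}
We first recall the results we need. The Verlinde category $\mathrm{Ver}_p$ is
a semisimple symmetric tensor category with simple objects
$L_1=\mathbf 1,\dots,L_{p-1}$, of Frobenius--Perron dimensions
$a_i=\sin(\pi i/p)/\sin(\pi/p)$. For $i\geq2$ one has $\Sym^mL_i=0$ when
$m>p-i$ \cite{EOV}. For an object $V$ of a finite symmetric tensor category
over $k$, let $c$ be the $p$-cycle acting on $V^{\otimes p}$, put $D=1-c$, and
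set
$$\Fr_i(V)=(\ker D\cap\operatorname{im}D^{i-1})/
(\ker D\cap\operatorname{im}D^i),\qquad 1\leq i<p.$$
Etingof and Ostrik \cite[Sects.~6, 7 and Theorem 8.1]{EO} prove that
\begin{equation}\label{frob}
\sum_i a_i\FP\Fr_i(V)\leq\FP V,
\end{equation}
that the objects for which equality holds form a tensor subcategory, closed
under subquotients, and that if equality always holds then there is an exact
symmetric tensor functor to $\mathrm{Ver}_p$.

In $\mathcal C$ we have $\FP=\dim$. We claim that equality holds in
\eqref{frob} for $V=\bar X$. Let $n_i$ be the number of Jordan blocks of $D$ of
size $i$, so that $n_i=\dim\Fr_i(\bar X)$ for $i<p$. Put
$$\ell_j=\dim\ker D^j=\sum_{i=1}^p\min(i,j)\,n_i,\qquad s=(d^p-d)/p.$$
Let $\zeta\in O$ be a primitive $p$-th root of unity. Over $K$, the eigenvalue
$1$ of $c$ has multiplicity $s+d$, and each other power of $\zeta$ has
multiplicity $s$. The operator $\prod_{i=0}^{j-1}(\zeta^i-c)$ reduces to $D^j$,
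and rank cannot increase under reduction. Therefore
$$\ell_j\geq js+d,\qquad 1\leq j<p.$$
Put $a_0=a_p=0$ and $b_j=2a_j-a_{j-1}-a_{j+1}>0$. Then
$$a_i=\sum_{j=1}^{p-1}b_j\big(\min(i,j)-ij/p\big),\qquad 0\leq i\leq p,$$
since both sides vanish at $i=0,p$ and have the same second differences. It
follows that
$$\sum_ia_in_i=\sum_jb_j(\ell_j-jd^p/p)\geq d\sum_jb_j(1-j/p)=da_1=d.$$
This proves the claim. Every object of $\mathcal C$ is a quotient of a sum of
copies of $\bar X$, so we obtain an exact symmetric tensor functor
$\omega:\mathcal C\to\mathrm{Ver}_p$. It preserves $\FP$ and symmetric powers.

Let $t$ be the multiplicity of $L_1$ in $\omega(\bar X)$. The other $L_i$ have
only finitely many non-zero symmetric powers, so $\dim\Sym^m\bar X$ is bounded
by a constant times $m^{t-1}$. Comparison with the generic fiber gives
$\dim\Sym^m\bar X\geq\binom{m+d-1}{m}$. Thus $t\geq d$, which forces
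$\omega(\bar X)=L_1^{\oplus d}$. So $\omega$ takes values in vector spaces, and
Tannakian reconstruction gives $\Gamma$.
\end{proof}

We now lift the function algebra $k[\Gamma]$ to characteristic $0$. The use of
a symmetric algebra for this purpose is modeled on Deligne
\cite[Sect.~7]{De}.

\begin{PROP}\label{lift}
There is a twist $F_1$ of $X$ such that $F_1=(F_1)_{21}R$.
\end{PROP}

\begin{proof}
The pair $(X,R)$ is defined over a complete discrete valuation ring
$O'\subset O$ with residue field $k$ and uniformizer $\pi$. We work over $O'$
until the last paragraph. Let $\Sigma=\bigoplus_m\Sym^mX$. By
Proposition~\ref{tann}, both fibers of $\Sym^mX$ have dimension
$\binom{m+d-1}{m}$, so $\Sigma$ is free over $O'$. It is an $X$-module algebra,
and, writing $R=\sum R^1\otimes R^2$, we have
\begin{equation}\label{comm}
fg=\sum(R^2\cdot g)(R^1\cdot f),\qquad f,g\in\Sigma.
\end{equation}
In particular its invariant elements are central.

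We have $\omega(\bar X)\cong k[\Gamma]$, since in both the projective cover of
each simple object occurs as often as the dimension of that object. Hence
$\omega(\bar\Sigma)$ is the ring of polynomial functions on the algebra
$k[\Gamma]^*$. The group $U$ of units of this algebra is smooth of dimension
$d$. It contains $\Gamma$ as a closed subgroup scheme, acting by translation.
The quotient $U/\Gamma$ is smooth and affine, and $U\to U/\Gamma$ is flat, with
fiber $\Gamma$ over the base point. Also $U$ is the non-vanishing locus of an
invariant polynomial, namely a suitable power of the norm. Take local
parameters of $U/\Gamma$ at the base point, pass to a small neighborhood, and
clear denominators. We obtain invariants $h,f_1,\dots,f_d\in\bar\Sigma$ such
that $f_1,\dots,f_d$ is a regular sequence in $\bar\Sigma[h^{-1}]$ and
$$\omega\big(\bar\Sigma[h^{-1}]/(f_1,\dots,f_d)\big)=k[\Gamma].$$

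These invariants can be chosen to lift to invariants of $\Sigma$. Let
$z\in\Sym^1X$ be the element $1$ of $X$, and let $u=\Lambda\cdot z$. Then
$\bar u$ is a non-zero invariant of degree one, so its image in $k[\Gamma]$ is
a non-zero constant. We may therefore replace $h,f_i$ by $\bar uh,\bar uf_i$.
If $f\in\bar\Sigma$ is invariant and $f'\in\Sigma$ is any lift of it, then
$\Lambda\cdot(zf')$ is an invariant lift of $\bar uf$. We denote the resulting
lifts again by $h,f_i$.

Put $E_m=\Sigma[h^{-1}]/(\pi^m,f_1,\dots,f_d)$. An endomorphism of a flat
$O'/\pi^m$-module that is injective modulo $\pi$ is injective and has flat
cokernel. Applying this $d$ times shows that $E_m$ is flat, hence free of rank
$d$, over $O'/\pi^m$. So $E=\varprojlim E_m$ is an $X$-module algebra, free of
rank $d$ over $O'$, which satisfies \eqref{comm} and
$\omega(\bar E)=k[\Gamma]$.

Extend scalars to $O$. The algebra $k[\Gamma]$ has no proper non-zero
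$\Gamma$-stable ideal, so $\bar E$ is a simple $\bar E\#\bar X$-module. By
Burnside's theorem and Nakayama's lemma, Lemma~\ref{nb} applies. Let $F_1$ be
the twist it provides. Evaluating \eqref{comm} at $1\in X$ by means of
\eqref{EF} gives $F_1=(F_1)_{21}R$.
\end{proof}

These steps combine to give the principal result of this section.

\begin{THM}\label{untwist}
Let $K=K_p$, and let $X_0$ be a Hopf order in $(KG)^F$. There are an order $Y$
of $G$ and an invertible $a\in KG$ such that $F^a$ is a twist of $Y$ and
$aX_0a^{-1}\subset Y$.
\end{THM}

\begin{proof}
Take $X$ and $F_1$ as above. Then $F_1F$ is a twist of $KG$, and
$(F_1F)_{21}=(F_1)_{21}RF=F_1F$. So it is trivial, say $(F_1F)^a=1$. Since $X$
is a Hopf order in $(KG)^{F_1F}$, the lattice $Y=aXa^{-1}$ is an order of $G$.
Finally $F^a=(a\otimes a)F_1^{-1}(a\otimes a)^{-1}$ is a unit of $Y\otimes Y$.
\end{proof}

\noindent{\em Remark.}
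Cuadra and Meir \cite[Sect.~1.4]{CM4} ask whether, up to equivalence, every
Hopf order in $(KG)^F$ is an order of $G$ containing the twist. The theorem
says that this is true locally, after enlarging the order and the base ring.
The order does have to be enlarged in general, as $X_0=OG$ shows when $G$ is an
abelian $p$-group and $F$ is non-trivial.

\section{Orders of finite groups via normal subgroups of class two}

Let $B$ be $KG$ or its dual, and let $e$ be the integral of $B$ with
$\epsilon(e)=1$. For $B=KG$ this is $e_G=|G|^{-1}\sum_g g$. For the dual it is
the functional $\tau$ that picks out the coefficient of $1$.

\begin{DF}
For a Hopf order $X$ in $B$, put
$$\lambda(X)=\min\{v(c): ce\in X\},\qquad
\delta(X)=\tfrac12v(\dim B)-\lambda(X).$$
\end{DF}

Up to normalization, $\delta$ is Larson's invariant \cite{L1,L2}, and for
abelian $G$ it is the degree used by Fargues \cite{Fa}. For example,
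$\delta(OG)=-\frac12v(|G|)$.

Let $X$ be an order of $G$. For a subgroup $H$ and a normal subgroup $L$ of
$H$, put $X_H=X\cap KH$, and let $X_{H/L}$ be its image in $K[H/L]$. We write
$\delta(H)$ and $\delta(H/L)$ for $\delta(X_H)$ and $\delta(X_{H/L})$. The
following properties are essentially Larson's.

\begin{LM}\label{deg}
(1). We have $\delta(X^*)=-\delta(X)$. The lattice $X$ is its own dual for the
form $c\,\tau(xy)$, where $v(c)=\frac12v(|G|)+\delta(X)$.

(2). If $X\subset X'$ are orders of $G$, then $\delta(X)\leq\delta(X')$, with
equality only if $X=X'$.

(3). If $L\subset H\subset G$ and $L$ is normal in $G$, then
$X_{H/L}=X_{G/L}\cap K[H/L]$ and $\delta(H)=\delta(L)+\delta(H/L)$.
\end{LM}

\begin{proof}
(1). Since $\tau(e_G)=1/|G|$, the Frobenius property gives
$\lambda(X)+\lambda(X^*)=v(|G|)$, and then both assertions.

(2). The inequality is clear. If it is an equality, then $X\subset X'$ are
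self-dual for the same form, so they are equal.

(3). Put $X'=X_{G/L}\cap K[H/L]$. If $y\in X$ maps to $c'e_{H/L}$ and
$ce_L\in X$, then $cc'e_H=y\,ce_L\in X$. Hence
$$\lambda(X_H)\leq\lambda(X_L)+\lambda(X')
\leq\lambda(X_L)+\lambda(X_{H/L}).$$
Dually, lift an integral of $X_L^*$ to $X_H^*$ and multiply it by an integral
of $X_{H/L}^*\subset X_H^*$. This gives
$\lambda(X_H^*)\leq\lambda(X_L^*)+\lambda(X_{H/L}^*)$. By (1), the sum of these
two estimates is an equality. So every inequality above is an equality, and
$X'=X_{H/L}$ by (2).
\end{proof}

Call a triple $(G,N,Z)$ {\bf admissible} if $Z\subset N$ are normal subgroups
of $G$ with $[N,N]\subset Z$ and $[N,Z]=1$. We first pass from orders to
admissible triples. The subgroups $N$ and $Z$ below are non-abelian analogs of
the parts of slope $\geq\frac12$ and $>\frac12$ in the Harder--Narasimhan
filtration of \cite{Fa}. Their construction is also close to the measuring
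argument of \cite{CD}.

\begin{PROP}\label{HN}
Let $X$ be an order of $G$. There is an admissible triple $(G,N,Z)$, with $N$ a
$p$-group, such that $[H:H\cap N]$ is prime to $p$ for every subgroup
$H\supset Z$ with $\delta(H/Z)\geq0$.
\end{PROP}

\begin{proof}
Let $P=\{g\in G:g-1\in\mm X\}$. This is the group of points of the identity
component of the finite flat group scheme $\operatorname{Spec}X^*$. By the
connected-\'etale sequence \cite[(3.7)]{Ta}, $P$ is a normal $p$-subgroup and
$X_{G/P}=O[G/P]$. Lemma~\ref{deg} therefore gives, for every subgroup $H$,
\begin{equation}\label{etale}
\delta(H)\leq\delta(H\cap P)-\tfrac12v([H:H\cap P]).
\end{equation}

Let $\mathcal F$ be the set of subgroups of $P$ on which $\delta$ takes its
largest value $\delta_0$. It is stable under conjugation by $G$, since
$G\subset X$. Suppose that $H,L\in\mathcal F$ and that $L$ normalizes $H$. Then
$X_{L/H\cap L}\subset X_{HL/H}$, so
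$$\delta(L)-\delta(H\cap L)\leq\delta(HL)-\delta(H).$$
Hence $HL$ and $H\cap L$ lie in $\mathcal F$. In a $p$-group, a non-normal
subgroup is normalized by one of its other conjugates. So the maximal and the
minimal members of $\mathcal F$ are normal in $P$. Applying the closure
property once more, we see that $\mathcal F$ has a largest member $N$ and a
smallest member $Z$. Both are then normal in $G$.

If $H\supset Z$ and $\delta(H/Z)\geq0$, then $\delta(H)\geq\delta_0$. By
\eqref{etale}, $H\cap P$ belongs to $\mathcal F$ and has index prime to $p$ in
$H$. As $H\cap P\subset N$, this is the required property. It remains to prove
admissibility.

Suppose that $[N,Z]\neq1$. Choose a normal subgroup $L$ of $N$ that has index
$p$ in $[N,Z]$, and a character $\chi$ of $[N,Z]$ with kernel $L$. Since
$[N,Z]/L$ is central in $N/L$, the function $\beta(g,z)=\chi([g,z])$ is a
non-trivial bicharacter on $N\times Z$. Its bilinear extension is
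$$\beta(x,y)=\chi\big(x_{(1)}y_{(1)}\kappa(x_{(2)})\kappa(y_{(2)})\big),$$
which takes $X_N\times X_Z$ into $O$. Let $N_1\subset N$ and $Z_1\subsetneq Z$
be the two kernels of $\beta$. Then $\beta$ identifies $K[N/N_1]$ with the dual
of $K[Z/Z_1]$, and $X_{N/N_1}\subset X_{Z/Z_1}^*$. Since
$Z_1\notin\mathcal F$, we get the contradiction
$$0\leq\delta(N/N_1)\leq-\delta(Z/Z_1)<0.$$

Suppose now that $Q=N/Z$ is not abelian, and put $Y=X_{N/Z}$. By
Lemma~\ref{deg}(3), with respect to $Y$ every subgroup of $Q$ has
$\delta\leq0$ and every quotient has $\delta\geq0$. Choose a non-central
element $g$ of the second center of $Q$. Then $f(q)=gqg^{-1}q^{-1}$ is a
non-trivial endomorphism of $Q$. Its linear extension is
$$f(y)=g\,y_{(1)}\,g^{-1}\kappa(y_{(2)}),$$
so $f(Y)\subset Y_{f(Q)}$. Thus
$0\leq\delta(Q/\ker f)\leq\delta(f(Q))\leq0$, and $f(Y)=Y_{f(Q)}$ by
Lemma~\ref{deg}(2). This is a direct summand of the $O$-module $Y$, so $f$ has
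rank $|f(Q)|>1$ modulo $\mm$. But $g\equiv1$ modulo $\mm Y$, because
$N\subset P$. Hence $f(y)\equiv\epsilon(y)1$, which has rank one. This
contradiction completes the proof.
\end{proof}

Conversely, admissible triples give orders. For $N=Z$ the order below is that
of \cite{CM4}. Generators of the form $(x-1)/\varpi$ go back to \cite{L2}, and
a scalar $\varpi$ of the same valuation occurs in \cite{CM2}.

\begin{PROP}\label{model}
To each admissible triple one can attach an order $X(G,N,Z)$ of $G$ with the
following properties.

(1). A homomorphism $G\to G'$ taking $N$ into $N'$ and $Z$ into $Z'$ takes
$X(G,N,Z)$ into $X(G',N',Z')$.

(2). $2\delta(X(G,N,Z))\geq v(|N||Z|/|G|)$.
\end{PROP}

\begin{proof}
We first reduce to the case where $N/Z$ is an elementary abelian $p$-group.
Write $V=N/Z$ additively, let $V[m]$ be its $m$-torsion, and put
$$V^+=\sum_{j\geq0}p^jV[p^{2j}],\qquad V^0=\sum_{i\geq0}p^iV[p^{2i+1}].$$
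On a cyclic summand of order $p^s$ these are the multiples of
$p^{\lceil s/2\rceil}$ and of $p^{\lfloor s/2\rfloor}$. So $V^0/V^+$ is
elementary abelian and $v(|V^0||V^+|)=v(|V|)$. The commutator pairing
$V\times V\to Z$ vanishes on $V^0\times V^+$, because
$i+j\geq\min(2j,2i+1)$. We replace $N$ and $Z$ by the preimages of $V^0$ and
$V^+$. This preserves admissibility and $v(|N||Z|)$, and it is compatible with
homomorphisms.

Let $\mathcal Z\cong O^{|Z|}$ be the span of the primitive idempotents of $KZ$.
It is an order of $Z$, and it is central in $KN$. Choose $\varpi\in O$ with
$v(\varpi)=1/(2p-2)$. If $u\in\mathcal Z$ and $u^p=1$, then
$u-1\in\varpi^2\mathcal Z$. This applies to all commutators in $N$. For $p=2$,
note also that $u^4=1$ implies $u-1\in\varpi\mathcal Z$. Put
$$\mathcal U=\{x=ug:\ u\in\mathcal Z^\times,\ g\in N,\ x^p=1\}.$$
Let $X'$ be the $O$-algebra generated by $\mathcal Z$, $N$ and the elements
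$(x-1)/\varpi$ for $x\in\mathcal U$. It is normalized by $G$, so the span
$X=X'G$ is an $O$-algebra. We set $X(G,N,Z)=X$. Property (1) is clear.

We show that $X$ is finitely generated as an $O$-module. Let $g_1,\dots,g_r$
lift a basis of $N/Z$. Extracting $p$-th roots in $\mathcal Z$, we find
$x_i=u_ig_i\in\mathcal U$ with $\epsilon(u_i)=1$. Put $t_i=(x_i-1)/\varpi$, and
let $X_0$ be the span of $\mathcal ZN$. The congruence for commutators gives
$$t_it_j-t_jt_i\in X_0,\qquad t_iy-yt_i\in X_0\quad(y\in X_0).$$
Also $t_i$ is a root of
$\prod_{\zeta^p=1}\big(t-(\zeta-1)/\varpi\big)\in O[t]$. By induction on the
number of factors $t_i$ in a word,
$$X''=\sum_{0\leq a_i<p}X_0\,t_1^{a_1}\cdots t_r^{a_r}$$
is a ring. Any $x\in\mathcal U$ can be written as $uy$, with
$u\in\mathcal Z^\times$ and $y=x_1^{a_1}\cdots x_r^{a_r}\in1+\varpi X''$. The
commutators of the $x_i$ are central and have order dividing $p$. So $y^p=1$ if
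$p$ is odd, and $y^4=1$ if $p=2$. The same is then true of $u$, whence
$x\in1+\varpi X''$. Thus $X'=X''$, and $X$ is finitely generated.

For $x\in\mathcal U$ we have $\kappa(x)\in\mathcal U$ and $\epsilon(x)^p=1$.
Moreover $\Phi(x)=w(x\otimes x)$, where $w\in\mathcal Z\otimes\mathcal Z$ and
$w^p=1$. Hence $\Phi(x)-1\in\varpi\,X\otimes X$. So the Hopf operations
preserve $X$, and $X$ is an order of $G$.

Finally,
$1+x_i+\dots+x_i^{p-1}=\prod_{\zeta^p=1,\,\zeta\neq1}(x_i-\zeta)$ lies in
$\varpi^{p-1}X$, and $e_Zx_i=e_Zg_i$. Therefore
$$p^re_N=e_Z\prod_{i=1}^r(1+x_i+\dots+x_i^{p-1})\in\varpi^{(p-1)r}X.$$
Multiplying by a sum of coset representatives of $N$, we obtain
$\lambda(X)\leq r/2+v([G:N])$. This is (2).
\end{proof}

\section{Integral deformation of finite quantum groups}

We return to the complex numbers. For finite groups, the arithmetic question
left open by the deformation theorem is the following (cf.\ \cite{CM4}).

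\begin{PROB}
Given a finite group $G$ and a twist $F$ of $\CC G$, for which $n$ is $C(G)_F$
$n$-integral?
\end{PROB}

For normal subgroups $Z\subset N$ of $G$, let $r_F(N,Z)$ be the rank, as a
tensor, of the image of $R_F$ in $\CC[G/N]\otimes\CC[G/Z]$. It depends only on
the equivalence class of $F$. Applying the counit in each factor shows that the
rank is $1$ only if the image is $1\otimes1$. Put $r_F(N)=r_F(N,Z(N))$. Our
main result is

\begin{THM}\label{main}
Let $G$ be a finite group, $F$ any twist of $\CC G$, and $n\geq1$. Then
$C(G)_F$ is $n$-integral if and only if $G$ has a normal subgroup $N$ of
nilpotency class at most two such that $r_F(N)$ divides a power of $n$.
\end{THM}

\noindent{\em Remarks on the proof.}
We work with the dual $(\CC G)^F$, one prime at a time. The rank enters through
the following description. Let $H/Z$ be the support of the image of $F$ in
$\CC[G/Z]^{\otimes2}$. By Proposition~\ref{mov}, up to equivalence the
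$R$-matrix of this image is a tensor of full rank on $\CC[H/Z]$. Hence
\begin{equation}\label{rank}
r_F(N,Z)=|HN/N|=[H:H\cap N].
\end{equation}
Let $Z'\subset N'$ be a second pair, with $Z\subset Z'$ and $N\subset N'$. The
support $H'/Z'$ in $G/Z'$ can be computed inside $HZ'/Z'$, so that
$H'N'\subset HN'$. Therefore
\begin{equation}\label{divides}
r_F(N',Z')\ \text{ divides }\ r_F(N,Z).
\end{equation}

\begin{proof}
{\em Necessity.} Let $p$ be a prime not dividing $n$, and choose a field
isomorphism $\CC\cong K=K_p$. It carries $O_L[1/n]$ into $O$ for every number
field $L$, so $(KG)^F$ has a Hopf order. By Theorem~\ref{untwist} we may assume
that $F$ is a twist of an order $X$ of $G$.

We claim that the support $M$ of any twist of an order $X$ satisfies
\begin{equation}\label{half}
\delta(M)\geq0.
\end{equation}
The subring $X^*\subset E(F)$ is free over $X$. Also $X$ is free over $X_M$, by
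the Nichols--Zoeller theorem \cite{NZ} for $\bar X_M\subset\bar X$ and
Nakayama's lemma. Let $ce_M$ generate the integrals of $X_M$. In a free
$X_M$-module every invariant lies in the image of $ce_M$. So the unit of $E(F)$
equals $ce_M\cdot f$ for some $f\in X^*$. Project to the factor $\End(W)$, on
which $e_M$ acts as the normalized trace. If $f_W$ is the component of $f$, we
get
$$c\tr(f_W)=\dim W.$$
Since $f_W$ is integral over $O$, its trace lies in $O$. Thus
$\lambda(X_M)\leq v(\dim W)=\frac12v(|M|)$, which is \eqref{half}.

Let $(G,N_p,Z_p)$ be the triple given by Proposition~\ref{HN}. The image of $F$
is a twist of $X_{G/Z_p}$. By \eqref{half} and Lemma~\ref{deg}(3), its support
$H/Z_p$ has $\delta(H/Z_p)\geq0$. Proposition~\ref{HN} and \eqref{rank} now
show that $r_F(N_p,Z_p)$ is prime to $p$.

Let $N$ be the product of the $N_p$ over the primes that divide $|G|$ but not
$n$. This product is direct, so $N$ has class at most two and
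$Z_p\subset Z(N)$. By \eqref{divides}, none of these primes divides $r_F(N)$.
Since $r_F(N)$ divides $|G|$, it divides a power of $n$.

\smallskip
{\em Sufficiency.} Put $Z=Z(N)$ and $r=r_F(N)$. Projective representations of
finite groups are defined over $K=\overline\QQ$. So by Proposition~\ref{mov} we
may assume that $F$ is a twist of $KM$ with module algebra $\End(W)$. Put
$w=\dim W$, so that $|M|=w^2$. Fix a valuation $v$ of $K$ above a prime $p$ not
dividing $n$. We will show that $F$ is equivalent to a twist of $X(G,N,Z)$.

For $b\in M\cap N$ and $a\in M\cap Z$ we have
$u_bu_au_b^{-1}=\gamma(b,a)u_a$, where $\gamma$ is a bicharacter invariant
under conjugation by $M$. Define normal subgroups $Z_0\subset N_0$ of $M$ by
$$Z_0=\{a\in M\cap Z:\gamma(a,M\cap Z)=1\},\qquad
N_0=\{b\in M\cap N:\gamma(b,Z_0)=1\}.$$
A commutator of elements of $M\cap N$ lies in $M\cap Z$, and it is killed by
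each character $\gamma(\cdot,a)$. Hence $[N_0,N_0]\subset Z_0$.

The module algebra of the image of $F$ in $M/(M\cap Z)$ is the algebra of
invariants $\End(W)^{M\cap Z}$. This is the commutant of the semisimple algebra
spanned by the $u_a$ with $a\in M\cap Z$. The two have the same center, which
has the basis $(u_a)_{a\in Z_0}$. So there are $|Z_0|$ simple factors, and the
stabilizer $M_1\subset M$ of one of them has index $|Z_0|$. An element
$b\in M\cap N$ multiplies $u_a$ by $\gamma(b,a)$, and no character of the
center vanishes on any $u_a$. So $b$ fixes a factor exactly when $b\in N_0$.
By \eqref{rank}, $r=[M_1:N_0]$, that is,
\begin{equation}\label{count}
r\,|N_0|\,|Z_0|=w^2.
\end{equation}

Normalize the $u_m$ to have determinant one. Then
$\tilde M=\{\zeta u_m:\zeta^w=1,\ m\in M\}$ is a central extension of $M$ of
order $w^3$, with an irreducible representation $\rho$ on $W$. Let
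$\tilde N_0,\tilde Z_0$ be the preimages of $N_0,Z_0$. The triple
$(\tilde M,\tilde N_0,\tilde Z_0)$ is admissible by construction. Let
$\tilde Y$ be the order attached to it, and let $Y$ be the image of $\tilde Y$
in $KM$. Since $v(r)=0$, Proposition~\ref{model} and \eqref{count} give
$$Y\subset X(G,N,Z),\qquad 2\delta(\tilde Y)\geq v(w).$$

By Lemma~\ref{deg}(1), $\tilde Y$ is self-dual for a form $c\,\tau(xy)$ with
$v(c)\geq2v(w)$. On the simple factor $\End(W)$ of $K\tilde M$ we have
$\tau=w^{-2}\tr$, so there $c\tau$ is an $O$-multiple of the trace. Choose a
$\tilde Y$-stable lattice $W_O\subset W$, and put $E=\End_O(W_O)$. Viewed
inside that simple factor, $E$ pairs integrally with $\tilde Y$. Hence
$E\subset\tilde Y$, and so $\rho(\tilde Y)=E$.

An element $y\in\tilde Y$ acts on $\End(W)$, through its image in $Y$, by
$y\cdot f=\rho(y_{(1)})f\rho(\kappa y_{(2)})$. Thus $E$ is a $Y$-module
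algebra, and
$$f\rho(y)=\rho(y_{(1)})\big(\kappa(y_{(2)})\cdot f\big).$$
Consequently the span of the operators in Lemma~\ref{nb} contains all the maps
$f\mapsto efe'$ with $e,e'\in E$. These span $\End_O(E)$, because $E$ is a full
matrix ring. The lemma gives a twist $F'$ of $Y$ with module algebra $\End(W)$.
So $F$ is equivalent to $F'$, which is a twist of $X(G,N,Z)$. In particular
$(KG)^F$ has a Hopf order at $v$.

It remains to glue. Let $F$ be defined over a number field $L$. The lattice
spanned by $G$ is a Hopf order in $(LG)^F$ at all but finitely many primes. For
each exceptional prime not dividing $n$, choose an extension $v$ to $K$ and a
Hopf order at $v$. All these orders have bases over one finite Galois extension
$L'$ of $L$. Their conjugates give Hopf orders at all primes of $L'$ above
these exceptional primes. There is an $O_{L'}[1/n]$-lattice in $(L'G)^F$ that
has these localizations and is spanned by $G$ at the other primes. The Hopf
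operations preserve it, since they do so locally.
\end{proof}

We now specialize to the setting of \cite{W}. Let $A$ be a finite quantum
group, let $G$ be the group of group-like elements of $A^*$, and let $T$ be an
abelian subgroup of $G$, written additively. Identify $T$ with its dual by a
symmetric pairing $\langle\ ,\ \rangle$, let $\perp$ denote annihilators, and
let $S$ be an automorphism of $T$ with $S^t=-S$. By \cite[Sect.~3]{W},
$A_J=A_F$ for
$$F=\frac1{|T|}\sum_{s,t\in T}\langle Ss,t\rangle\,s\otimes t.$$
Evaluating on characters gives
\begin{equation}\label{bichar}
F(\xi,\eta)=\langle S^{-1}\xi,\eta\rangle,\qquad
R_F(\xi,\eta)=\langle-2S^{-1}\xi,\eta\rangle.
\end{equation}
Being a bicharacter, $F$ is a twist in our sense, although it is described in
\cite{W} as only a pseudo-2-cocycle.

\begin{COR}\label{rieffel}
(1). If $A_J$ is $n$-integral, then $G$ has a normal subgroup $N$ of class at
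most two such that the image of $2S^{-1}((T\cap N)^\perp)$ in $G/Z(N)$ has
order dividing a power of $n$. For $A=C(G)$ the converse holds.

(2). Suppose that $A$ is $n$-integral and that $T$ meets the Fitting subgroup
of $G$ trivially. Then $A_J$ is $n$-integral if and only if $|2T|$ divides a
power of $n$.
\end{COR}

\begin{proof}
(1). Distinct characters are linearly independent, so by \eqref{bichar} the
order in question is $r_F(N)$. Now apply Theorem~\ref{main} to $C(G)_F$, which
is a quotient of $A_J$.

(2). Here $T\cap N=1$ for every $N$ in (1), so the condition is necessary.
Conversely, $R_F$ factors through the dual of $2T$. Hence the cocycle $F$ is
cohomologous to a bicharacter $F'$ on the dual of $2T$. The coefficients of
$F'^{\pm1}$ in the basis $s\otimes t$ are algebraic integers divided by
$|2T|^2$. After enlarging $L$, a form of $A^*$ over $O_L[1/n]$ contains $T$,
and so $F'$ is a twist of it.
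\end{proof}

Recall that a Hopf algebra is simple if it has no proper non-trivial normal
Hopf subalgebra. The following answers \cite[Question 5.1]{CM3}.

\begin{COR}
Let $T$ be an abelian subgroup of a finite group $G$, and let $F$ be a
non-trivial twist of $\CC T$. If $(\CC G)^F$ is simple, then it is not
integral.
\end{COR}

\begin{proof}
Suppose it is integral, and take $N$ as in Theorem~\ref{main}, so that
$r_F(N)=1$. Since $R_F\neq1$, we have $N\neq1$, and $G$ is not cyclic. If
$N=G$, then a central subgroup of prime order spans a proper central Hopf
subalgebra. So assume $N\neq G$, and let $\pi$ be the projection to
$\CC[G/N]$.

As $R_F$ is a bicharacter, $r_F(N)=1$ means that $(\pi\otimes id)R_F$ lies in
$\CC[\pi(T)]\otimes\CC[T\cap Z(N)]$. It therefore commutes with
$\pi(g)\otimes g$ for all $g\in TN$. Since $F_{21}=FR_F$, the coproduct
$\Phi^F(g)$ and its flip have the same image under $\pi\otimes id$. Writing
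$1_N$ for the characteristic function of $N$, we get
$$(1_N\otimes id)\Phi^F(g)=(id\otimes1_N)\Phi^F(g).$$
For $g\notin TN$ both sides vanish, because $TgT$ does not meet $N$. Now $1_N$
is the Haar integral of the quotient, so the two sides are the projections onto
the left and the right coinvariants of $\pi$. These coinvariants therefore
coincide, and form a normal Hopf subalgebra of dimension $|N|$. This
contradicts simplicity.
\end{proof}

\noindent{\em Remark.}
We make no claim about the smallest number field over which an integral form
exists. For noncommutative $A$, Corollary~\ref{rieffel} gives a complete answer
only under the hypotheses of part (2).

\section{A finite quantum group of order $p^9$}

Let $p$ be any prime and $\zeta$ a primitive $p$-th root of unity. For
$j\geq1$ put
$$P_j=\big(\ZZ[\zeta]/(1-\zeta)^j\big)\rtimes\langle\zeta\rangle,$$
where $\zeta$ acts by multiplication. This group has order $p^{j+1}$ and class
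$j$. For $j\geq2$, the normal closure of $\langle\zeta\rangle$ is generated by
$\zeta$ and the ideal $(1-\zeta)$, so it is isomorphic to $P_{j-1}$.

Take $G=P_4\times P_3$ and
$T=\langle\zeta\rangle\times\langle\zeta\rangle$, and let $F$ be a twist with
support $T$. For odd $p$ we can use the Rieffel type twist with
$S=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For $p=2$ we
use the bicharacter $(-1)^{\xi_1\eta_2}$.

\begin{PROP}
The finite quantum group $C(G)_F$, of order $p^9$, is $n$-integral if and only
if $p$ divides $n$.
\end{PROP}

\begin{proof}
Let $N$ be normal of class at most two. Its projection to $P_4$ cannot contain
$\langle\zeta\rangle$, whose normal closure has class three. So
$T\not\subset N$. Likewise neither projection of the abelian normal subgroup
$Z(N)$ contains $\langle\zeta\rangle$, so $T\cap Z(N)=1$. By \eqref{rank},
$r_F(N)=[T:T\cap N]$ is $p$ or $p^2$. Now apply Theorem~\ref{main}.
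\end{proof}

Central elements of a group remain group-like after twisting. A chief series of
$G$ therefore gives a chain of Hopf subalgebras
$\CC=A_0\subset A_1\subset\dots\subset A_9=C(G)_F$, each normal in the next
with quotient $C(\ZZ/p\ZZ)$. Thus a lower-semisolvable semisimple Hopf algebra
need not be integral. The first non-integral $A_i$ shows that an extension of
two integral Hopf algebras need not be integral. This answers Questions 5.3 and
5.4 of \cite{CM3}.

\medskip\noindent{\em Remarks.}
(1). The same twist of $P_3\times P_3$ is integral, because the normal closure
$N$ of $T$ has class two and $r_F(N)=1$. Yet $T$ meets every abelian normal
subgroup trivially. So the sufficient condition of \cite{CM4} is not necessary,
and ``class at most two'' cannot be replaced by ``abelian'' in
Theorem~\ref{main}.

(2). The example of order $18$ in \cite[Sect.~4]{W} is integral, as one sees by
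taking $N=T$. Contrary to the statement there, it is even a crossed product.
The group is $\ZZ/3\ZZ\times S_3$, which has nine irreducible representations
rather than six. The twist is equivalent to $\sum_ie_i\otimes\sigma^i$, where
the $e_i$ are the primitive idempotents of the central factor and $\sigma$ is a
3-cycle. Then $\Phi^F(g)=\sum_ie_ig\otimes\sigma^ig\sigma^{-i}$, and the dual
is $C(S_3)\rtimes\ZZ/3\ZZ$, the action being conjugation by $\sigma$.

\section{Integral deformation of finite groups of Lie type}

In quasi-simple groups, and in groups such as $GL(m,q)$ with $q\geq4$, every
nilpotent normal subgroup is central. Our criterion then takes a simple form.

\begin{THM}\label{lie}
Suppose that every nilpotent normal subgroup of $G$ is central. Let $F$ be any
twist of $\CC G$, and let $M$ be the support of its image in $G/Z(G)$. Then
$C(G)_F$ is $n$-integral if and only if $|M|$ divides a power of $n$. In
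particular, if $G$ is a non-abelian simple group, then $C(G)_F$ is integral
only when $F$ is trivial.
\end{THM}

\begin{proof}
By \eqref{rank}, $r_F(Z(G))=|M|$. By \eqref{divides}, this number divides
$r_F(N)$ for every central subgroup $N$. Now apply Theorem~\ref{main}.
\end{proof}

For example, let $G=GL(m,q)$ with $q\geq4$. Let $T\cong(\ZZ/(q-1)\ZZ)^m$ be the
diagonal subgroup, with its standard pairing, and let $Z$ be the cyclic
subgroup of scalars. For a skew-symmetric automorphism $S$ of $T$, the number
$|M|$ is the order of the image of $2S^{-1}(Z^\perp)$ in $T/Z$.

If $m=2$ and $S=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$,
then $S^{-1}(Z^\perp)=Z$. So the deformation $C(GL(2,q))_J$ of
\cite[Sect.~5]{W} is integral.

If $m\geq3$, put $q'=(q-1)/\gcd(2,q-1)$, which is greater than $1$. For every
$S$ we have $2S^{-1}(Z^\perp)\cong(\ZZ/q'\ZZ)^{m-1}$. Since $Z$ is cyclic,
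$|M|$ has the same prime divisors as $q'$. Hence $C(GL(m,q))_J$ is
$n$-integral exactly when $q'$ divides a power of $n$, and it is never
integral.

In \cite[Sect.~5]{W} the problem is raised of showing that deformations of
groups of Lie type are not crossed products $C(G_1)\rtimes G_2$ of ordinary
finite groups. For simple groups this is addressed by Nikshych's theorem
\cite{Nik} that their twists are simple Hopf algebras. Non-integrality gives a
different and more stable obstruction. Every such crossed product is defined
over $\ZZ$, and integrality is preserved by duals, tensor products, Drinfeld
doubles, Hopf subalgebras and quotients. So whenever $M\neq1$ in
Theorem~\ref{lie}, no sequence of these operations produces $C(G)_F$ from
crossed products. The same holds for the quantum group of order $p^9$ in
Sect.~5.

\end{document}
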